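\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Span}{Span}
\newcommand{\demo}{\hfill$\Diamond$}

\title{A short proof of the weight bounds for nested Cartesian code pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galindo, Geil, Hernando and Ruano used Feng-Rao theory to bound the relative generalized Hamming weights of nested monomial codes on a Cartesian product, and those of the dual codes. We prove their theorem in full generality from a three-line lemma and the fact that a homogeneous linear system with more unknowns than equations has a non-zero solution. The one lemma gives the dimension, the primary bound and the dual bound. No well-behaving pairs, division algorithm or description of the dual code is needed. We also derive the parameters of their two families of code pairs, with equality for the dual weights of the second family.\\

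\noindent\textbf{Keywords:} Cartesian product, Feng-Rao bound, footprint bound, nested codes, relative generalized Hamming weight.
\end{abstract}

\section{Introduction}\label{secintro}

Let $C_2\subset C_1\subseteq\F_q^n$ be linear codes and put $\ell=\dim C_1-\dim C_2$. For $v=1,\ldots,\ell$ the $v$th relative generalized Hamming weight of the pair is
$$M_v(C_1,C_2)=\min\{\#\Supp U\mid U\subseteq C_1,\ \dim U=v,\ U\cap C_2=\{\vec 0\}\},$$
where $\Supp U$ consists of the positions at which the subspace $U$ is not identically zero. Applications call for these numbers together with those of the dual pair. The ramp secret sharing scheme $C_1/C_2$ has privacy numbers $M_v(C_2^\perp,C_1^\perp)-1$ and reconstruction numbers $n-M_{\ell-v+1}(C_1,C_2)+1$ \cite{KUM,GMMRL}. The asymmetric CSS quantum code of the pair has distances $M_1(C_1,C_2)$ and $M_1(C_2^\perp,C_1^\perp)$ \cite{SKR}.

Galindo, Geil, Hernando and Ruano \cite[Theorem 16]{GGHR} bounded both sequences of weights for codes spanned by arbitrary sets of reduced monomials on a Cartesian product. From this theorem they obtained two constructions, one of large and one of small codimension. Our purpose is to give a simpler proof of the theorem, and to carry it through to both constructions.\\

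We first recall the known proofs. The one in \cite{GGHR} quotes the relative forms \cite[Theorems 9 and 14]{GMMRL} of the primary and dual Feng-Rao bounds \cite{AG,FR}, and uses the division algorithm to supply the one-way well-behaving pairs that these bounds require. The primary half can instead be read off from the footprint bound of Gr\"obner basis theory \cite{GH,BD,JLP}. The recent account \cite{Gcons} does so, and keeps the Feng-Rao bound for the dual half. When the sets of monomials are closed under taking divisors there is a further route. One first shows that the dual codes are equivalent to codes of the same kind \cite{CLMS,LSV}, and then applies the footprint bound to them; see San-Jos\'e \cite[Section 3]{SJ}.

Closest to our argument is Geil's interpolation theorem \cite[Section 2]{Gint}. To produce a single interpolating polynomial he solves a linear system whose unknowns are indexed by the divisors of given monomials, and multiplies the solution by a monomial. In coding terms this covers the last dual weight, $v=\ell$, of a pair defined by consecutive monomials. For the remaining weights he appeals to the Feng-Rao bound and to results of Forney.\\

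We observe that this elementary step gives every dual weight of every pair, once it is applied to the pivots of the subspace $U$ itself, and that the transposed system gives every primary weight. Both arguments end in Lemma~\ref{lemkey}, which also yields the dimension. The idea of that lemma is classical: it underlies Sakata's algorithm \cite{Sakata} and the Feng-Rao bound. Our contribution is to show that nothing else is needed. Since we take syndromes with respect to all monomials, and not only the reduced ones, no polynomial ever has to be reduced modulo an ideal. None of the results cited above is used in our proofs.

Section~\ref{seccart} contains the main theorem and its complete proof. Sections~\ref{seclarge} and~\ref{secsmall} apply it to the two constructions, and Section~\ref{secconcl} comments on the scope of the method. Examples are closed by a $\Diamond$.

\section{Monomial codes on Cartesian product point sets}\label{seccart}

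Let $S=S_1\times\cdots\times S_m\subseteq\F_q^m$, where $s_t=\#S_t\geq1$, and put $n=s_1\cdots s_m$. We index the coordinates of $\F_q^n$ by the points of $S$ and write $\ev(F)=(F(P))_{P\in S}$ for $F\in\F_q[X_1,\ldots,X_m]$. Fix any monomial ordering $\prec$, that is, a well-ordering of the monomials which is preserved by multiplication. In such an ordering a monomial comes after its proper divisors. The leading monomial of $F\neq0$ is denoted by $\lm(F)$. Let $N_1\prec\cdots\prec N_n$ be the elements of
$$\Delta=\{X_1^{i_1}\cdots X_m^{i_m}\mid 0\leq i_t<s_t \text{ for all } t\}.$$

\begin{definition}
For $L,K\subseteq\Delta$ put $C(L)=\Span\{\ev(N)\mid N\in L\}$ and
\begin{align*}
D(K)&=\#\{N\in\Delta\mid N\text{ is a multiple of a member of }K\},\\
D^\perp(K)&=\#\{N\in\Delta\mid N\text{ is a divisor of a member of }K\}.
\end{align*}
When $K=\{N\}$ we write $D(N)$ and $D^\perp(N)$.
\end{definition}

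\begin{definition}
For non-zero $\vec c\in\F_q^n$ let $\eta(\vec c)$ be the smallest monomial $N$, among all monomials in $X_1,\ldots,X_m$, with $\vec c\cdot\ev(N)\neq0$.
\end{definition}

Such a monomial exists. Indeed, if $c_P\neq0$ with $P=(p_1,\ldots,p_m)$, then $\prod_t\prod_{\alpha\in S_t\setminus\{p_t\}}(X_t-\alpha)$ vanishes at every point of $S$ except $P$, so its evaluation is not orthogonal to $\vec c$.

\begin{lemma}\label{lemkey}
If a non-zero polynomial $F$ vanishes on the support of a non-zero vector $\vec c$, then $\lm(F)$ does not divide $\eta(\vec c)$.
\end{lemma}
\begin{proof}
Suppose that $\eta(\vec c)=Q\lm(F)$. Then $\eta(\vec c)$ occurs in $QF$ and all other monomials of $QF$ are smaller, so $\vec c\cdot\ev(QF)\neq0$. But $QF$ vanishes on the support of $\vec c$.
\end{proof}

The two ways in which we use the lemma are already visible for a single word.

\begin{example}\label{exone}
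Take $S=\F_7^\ast\times\F_7^\ast$, with variables $X,Y$. Among the $36$ monomials of $\Delta$ there are $8$ divisors and $15$ multiples of $XY^3$. On any $7$ points some non-zero combination of the $8$ divisors vanishes. By the lemma, a vector with $\eta(\vec c)=XY^3$ therefore has weight at least $8$.

On the other hand, any $22$ points support a non-zero vector $\vec c$ orthogonal to the evaluations of the $21$ non-multiples. As $\eta(\vec c)$ lies in $\Delta$ (see (\ref{eqbox}) below), it is a multiple of $XY^3$. By the lemma, a polynomial with leading monomial $XY^3$ therefore has at most $21$ zeros in $S$.\demo
\end{example}

We now state and prove \cite[Theorem 16]{GGHR}.

\begin{theorem}\label{themain}
Let $L_2\subset L_1\subseteq\Delta$. Let $N_u$ be the smallest member of $L_1\setminus L_2$ and $N_{u^\perp}$ the largest member of $L_1$. The pair $C(L_2)\subset C(L_1)$ has length $n$ and codimension $\ell=\#L_1-\#L_2$, and for $v=1,\ldots,\ell$
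\begin{align*}
M_v(C(L_1),C(L_2))&\geq\min\{D(K)\mid K\subseteq\{N_u,\ldots,N_n\}\cap L_1,\ \#K=v\},\\
M_v(C(L_2)^\perp,C(L_1)^\perp)&\geq\min\{D^\perp(K)\mid K\subseteq\{N_1,\ldots,N_{u^\perp}\}\setminus L_2,\ \#K=v\}.
\end{align*}
\end{theorem}
\begin{proof}
\emph{Dimension.} The polynomial $\prod_{\alpha\in S_t}(X_t-\alpha)$ vanishes on $S$ and has leading monomial $X_t^{s_t}$. Lemma~\ref{lemkey} thus gives
\begin{equation}\label{eqbox}
\eta(\vec c)\in\Delta\quad\text{for all }\vec c\neq\vec0.
\end{equation}
So no non-zero vector is orthogonal to all of $\ev(N_1),\ldots,\ev(N_n)$. These $n$ vectors therefore form a basis, and $\dim C(L)=\#L$.

\emph{Primary bound.} Let $U\subseteq C(L_1)$ have dimension $v$ and meet $C(L_2)$ trivially. By Gaussian elimination $U$ has a basis $\ev(F_1),\ldots,\ev(F_v)$ in which the $F_k\in\Span L_1$ have distinct leading monomials. Let $K\subseteq L_1$ be the set of these. None of them precedes $N_u$, since the corresponding $F_k$ would lie in $\Span L_2$.

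Suppose that $\#\Supp U<D(K)$. Then the points of $S\setminus\Supp U$ outnumber the $n-D(K)$ monomials of $\Delta$ that are multiples of no member of $K$. Hence some $\vec c\neq\vec0$, supported in $S\setminus\Supp U$, is orthogonal to the evaluations of all these monomials. By (\ref{eqbox}), $\eta(\vec c)$ is a multiple of some $\lm(F_k)$. As $F_k$ vanishes on $S\setminus\Supp U$, this contradicts Lemma~\ref{lemkey}.

\emph{Dual bound.} Let $U\subseteq C(L_2)^\perp$ have dimension $v$ and meet $C(L_1)^\perp$ trivially. By (\ref{eqbox}), $\eta(\vec c)$ marks the first non-zero entry of $(\vec c\cdot\ev(N_1),\ldots,\vec c\cdot\ev(N_n))$. So by Gaussian elimination $U$ has a basis $\vec c_1,\ldots,\vec c_v$ for which the $\eta(\vec c_k)$ are distinct. Let $K\subseteq\Delta$ be the set of these. None of them is in $L_2$, since $\vec c_k\in C(L_2)^\perp$, and none exceeds $N_{u^\perp}$, since $\vec c_k\notin C(L_1)^\perp$.

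Suppose that $\#\Supp U<D^\perp(K)$. Then the divisors of members of $K$ outnumber the points of $\Supp U$. Hence some non-zero linear combination $F$ of these divisors vanishes on $\Supp U$. As $\lm(F)$ divides some $\eta(\vec c_k)$, this contradicts Lemma~\ref{lemkey}.
\end{proof}

\section{Pairs of large codimension}\label{seclarge}

Given positive integers $\delta$ and $\delta^\perp$, the first construction \cite[Theorem 17]{GGHR} takes
\begin{equation}\label{eqlarge}
L_1=\{N\in\Delta\mid D(N)\geq\delta\},\qquad L_2=\{N\in\Delta\mid D^\perp(N)<\delta^\perp\}.
\end{equation}

\begin{theorem}\label{thelarge}
If the sets in (\ref{eqlarge}) satisfy $L_2\subset L_1$, then the codes have codimension $\#L_1-\#L_2$, and
$$M_1(C(L_1),C(L_2))\geq\delta,\qquad M_1(C(L_2)^\perp,C(L_1)^\perp)\geq\delta^\perp.$$
\end{theorem}
\begin{proof}
For $v=1$, the first minimum in Theorem~\ref{themain} involves only monomials in $L_1$, and the second only monomials outside $L_2$.
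\end{proof}

For factors of equal size, the inclusion and the codimension are made explicit in \cite[Lemma 20, Theorems 22 and 24]{GGHR}. We recover these results next. The comparison with a volume is taken from \cite{GHhyp,GGHR}. The inductive integration of \cite[Lemma 21]{GGHR} is replaced by the substitution commonly used for sums of exponential random variables. Write
$$E_s(\tau)=\tau\sum_{t=0}^{m-1}\frac1{t!}\Big(\ln\frac{s^m}{\tau}\Big)^t.$$

\begin{proposition}
Let $s_1=\cdots=s_m=s$ and $1\leq\delta,\delta^\perp\leq s^m$.
\begin{enumerate}
\item If $s^w\leq\delta\leq s^{w+1}$ for some $w\in\{0,\ldots,m-1\}$, and $\delta^\perp\leq(s+1-\delta/s^w)s^{m-w-1}$, then $L_2\subseteq L_1$.
\item We have $\#L_1\geq s^m-E_s(\delta)$ and $\#L_2\leq E_s(\delta^\perp)$, and therefore
$$\#L_1-\#L_2\geq s^m-E_s(\delta)-E_s(\delta^\perp).$$
Each term $E_s(\tau)$ with $\tau<s$ may be replaced by $E_\tau(\tau)$.
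\end{enumerate}
\end{proposition}
\begin{proof}
For the first part let $N=X_1^{i_1}\cdots X_m^{i_m}\in\Delta\setminus L_1$ and put $y_t=\ln(s-i_t)$. Then $y\in[0,\ln s]^m$, $\sum_t y_t<\ln\delta$, and $\ln D^\perp(N)=\sum_t\ln(s+1-e^{y_t})$. This function of $y$ is decreasing in each variable and concave. Its value is therefore at least its value at some vertex of the slice $\sum_t y_t=\ln\delta$ of the cube. A vertex has at most one coordinate strictly between $0$ and $\ln s$. So it has $w$ coordinates $\ln s$, one coordinate $\ln(\delta/s^w)$, and zeros elsewhere. Hence $D^\perp(N)\geq(s+1-\delta/s^w)s^{m-w-1}\geq\delta^\perp$, that is, $N\notin L_2$.

For the second part, note that $s^m-\#L_1$ and $\#L_2$ count the $x\in\{1,\ldots,s\}^m$ with $x_1\cdots x_m<\tau$, for $\tau=\delta$ and $\tau=\delta^\perp$ respectively. The unit cubes $\prod_t(x_t-1,x_t]$ are disjoint and lie in $\{y\in(0,s]^m\mid y_1\cdots y_m<\tau\}$. In the coordinates $z_k=\sum_{t\leq k}\ln(s/y_t)$ this region is given by $0\leq z_1\leq\cdots\leq z_m$ and $z_m>\ln(s^m/\tau)$, and the volume element is $s^me^{-z_m}dz_1\cdots dz_m$. Its volume is thus
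$$s^m\int_{\ln(s^m/\tau)}^\infty\frac{z^{m-1}}{(m-1)!}\,e^{-z}\,dz=E_s(\tau).$$
If $\tau<s$, the count does not change when $s$ is replaced by $\tau$.
\end{proof}

\section{Pairs of small codimension}\label{secsmall}

In the second construction $L_1$ and $L_2$ are initial segments of $N_1,\ldots,N_n$. We first show that Theorem~\ref{themain} is exact for all such pairs. The primary words below are the products of linear factors used in \cite{GGHR}. The dual words are the classical divided differences, which we obtain by inverting a matrix. Exactness on the dual side is not claimed in \cite{GGHR}, but it can also be deduced from the description of the dual codes in \cite{CLMS,LSV}; compare \cite{SJ}.

\begin{proposition}\label{propsharp}
If $L_2\subset L_1$ are initial segments of $\Delta$, then
$$M_v(C(L_1),C(L_2))=\min_K D(K),\qquad M_v(C(L_2)^\perp,C(L_1)^\perp)=\min_K D^\perp(K),$$
where $K$ runs through the subsets of $L_1\setminus L_2$ of size $v$.
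\end{proposition}
\begin{proof}
Theorem~\ref{themain} gives ``$\geq$''. Write $S_t=\{\alpha_{t,0},\ldots,\alpha_{t,s_t-1}\}$, and attach to $N=X_1^{i_1}\cdots X_m^{i_m}\in\Delta$ the point and the polynomial
$$P_N=(\alpha_{1,i_1},\ldots,\alpha_{m,i_m}),\qquad H_N=\prod_{t=1}^m\prod_{k<i_t}(X_t-\alpha_{t,k}).$$
Then $H_N(P_M)\neq0$ exactly when $N$ divides $M$. So the matrix $G$ with $(N,M)$ entry $H_N(P_M)$ is triangular and invertible. The matrices whose $(N,M)$ entry is zero unless $N$ divides $M$ form an algebra, and this algebra contains $G^{-1}$, a polynomial in $G$. Thus row $N$ of $G$ is supported on the multiples of $N$, and column $N$ of $G^{-1}$ on the divisors of $N$.

An initial segment $L$ contains all divisors of its members, so $H_N\in\Span L$ for $N\in L$. Hence the rows of $G$ indexed by $L$ form a basis of $C(L)$, and the columns of $G^{-1}$ indexed by $\Delta\setminus L$ form a basis of $C(L)^\perp$. The rows of $G$ and the columns of $G^{-1}$ indexed by $K$ therefore span subspaces that compete in the definitions of the two weights. Their supports have size at most $D(K)$ and $D^\perp(K)$.
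\end{proof}

It remains to find the minima when $L_1\setminus L_2$ is a symmetric piece of a diagonal. Write $X=X_1$ and $Y=X_2$, and for $0\leq i\leq j$ put
$$T(i,j)=\{X^aY^b\mid a+b=i+j,\ a\geq i,\ b\geq i\}.$$

\begin{lemma}\label{lemhook}
Let $1\leq v\leq j-i+1$. As $K$ runs through the subsets of $T(i,j)$ of size $v$, the least number of monomials dividing a member of $K$ is $(i+v)(j+1)-\binom v2$.
\end{lemma}
\begin{proof}
The \emph{hook} of a member of $K$ is the set of its $i+j+1$ divisors that share its $X$-degree or its $Y$-degree. The hooks of two members meet exactly in their greatest common divisor, and no monomial lies in three hooks. So the hooks cover $v(i+j+1)-\binom v2$ monomials.

Let $X^aY^b$ be the member of $K$ with $a$ least. Its divisors $X^xY^y$ for which $x<a$ and $y$ is not the $Y$-degree of a member of $K$ lie in no hook, and there are $a(b+1-v)$ of them. The two factors are at least $i$ and have sum $i+j+1-v$, so their product is at least $i(j+1-v)$. Adding the two counts gives the lower bound. If the $X$-degrees in $K$ are $i,\ldots,i+v-1$, then $a=i$ and every divisor has been counted, so equality holds.
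\end{proof}

Let $\prec_{\deg}$ compare monomials first by total degree, then by the exponent of $X_m$, then by that of $X_{m-1}$, and so on. The following theorem contains \cite[Theorem 27]{GGHR}, which is the case $m=2$, as well as \cite[Theorem 31]{GGHR}.

\begin{theorem}\label{thesmall}
Let $m\geq2$, $s_1=s_2=s$, $0\leq i\leq j<s$ and $R=X_3^{i_3}\cdots X_m^{i_m}\in\Delta$. Put
$$L_1=\{N\in\Delta\mid N\preceq_{\deg}X^iY^jR\},\qquad L_2=\{N\in\Delta\mid N\prec_{\deg}X^jY^iR\}.$$
The pair $C(L_2)\subset C(L_1)$ has codimension $\ell=j-i+1$, and for $v=1,\ldots,\ell$
\begin{align*}
M_v(C(L_1),C(L_2))&=\Big((s-i)(s-j+v-1)-\binom v2\Big)\prod_{t=3}^m(s_t-i_t),\\
M_v(C(L_2)^\perp,C(L_1)^\perp)&=\Big((i+v)(j+1)-\binom v2\Big)\prod_{t=3}^m(i_t+1).
\end{align*}
\end{theorem}
\begin{proof}
By the definition of $\prec_{\deg}$ we have $L_1\setminus L_2=\{NR\mid N\in T(i,j)\}$. Apply Proposition~\ref{propsharp}. The common factor $R$ contributes the products over $t\geq3$ to $D$ and $D^\perp$, so we may assume that $m=2$. The second formula is then Lemma~\ref{lemhook}. The bijection $X^aY^b\mapsto X^{s-1-a}Y^{s-1-b}$ of $\Delta$ reverses divisibility and takes $T(i,j)$ to $T(s-1-j,s-1-i)$. So the same lemma gives the first formula.
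\end{proof}

\begin{example}
With the point set of Example~\ref{exone} and $(i,j)=(1,3)$, the primary weights are $15,19,22$ and the dual weights are $8,11,13$. The associated scheme on $36$ participants has privacy numbers exactly $7,10,12$ and reconstruction numbers exactly $15,18,22$.\demo
\end{example}

\section{Concluding remarks}\label{secconcl}

The finiteness of the field played no role, so all statements hold for finite subsets $S_t$ of any field. What the proof of Theorem~\ref{themain} does use is that the codes come from a polynomial ring with a monomial ordering. The Feng-Rao bounds apply to arbitrary bases of $\F_q^n$ and are accompanied by decoding algorithms. Our argument replaces them in the determination of the parameters of the pairs in \cite{GGHR}, and makes no claim on those further uses.

\end{document}
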